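\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gdim}{\operatorname{gdim}}

\begin{document}

\title{Universal bounds for smooth and PL fillings beyond nondecreasing tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadykov determined the nondecreasing tuples $(a_1,\ldots,a_\ell)$ for which every closed PL $m$-manifold splits into $\ell$ sectors whose $r$-fold intersections are built from handles of index at most $a_r$. We extend this classification to smooth manifolds, to monotone bounds that depend on the individual intersection, and to all tuples with $a_{r+1}\ge a_r-1$. In each case the criterion is one inequality for every cover of the set of sectors. The criterion fails once a tuple may drop by two. For at most four sectors we classify all universal bounds, with no monotonicity assumption, and find four additional families. For more sectors we show that the unrestricted classification problem of Courte, Moussard, Ren, and Zhou contains a classical problem of design theory: an explicit tuple with $2k+1$ entries is a universal bound if and only if a Steiner system $S(k-1,k,2k+1)$ exists.
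\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Heegaard splittings and the trisections of Gay and Kirby~\cite{GK} cut a manifold into pieces that are built from handles of low index and whose intersections are also simple. Rubinstein and Tillmann~\cite{RT} constructed decompositions of this kind for PL manifolds of every dimension. Ben Aribi, Courte, Golla, and Moussard~\cite{BCGM} introduced another generalization, with a surface as the common intersection. Its existence was proved by Courte, Moussard, Ren, and Zhou~\cite{CMRZ}, who went on to ask which bounds on the handle indices can be achieved on all closed manifolds of a given dimension~\cite[Question~7.6]{CMRZ}.

Sadykov~\cite{Sa} answered this question under three restrictions: the manifolds are PL, the bound on an intersection depends only on the number of sectors involved, and the bound is a nondecreasing function of that number. In this paper we study what happens when these restrictions are lifted.

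\subsection{Main theorem and consequences}
Put $L=\{1,\ldots,\ell\}$. A \emph{filling} of an $m$-manifold $M$ is a decomposition $M=N_1\cup\cdots\cup N_\ell$ into possibly empty \emph{sectors} that meet as in the local model of \S\ref{s:fillings}. For nonempty $I\subseteq L$, the intersection $N_I=\bigcap_{i\in I}N_i$ is said to have \emph{depth} $|I|$. It is empty or a manifold of dimension $m-|I|+1$. The \emph{geometric dimension} $\gdim(W,E)$ is the least $d\ge0$ such that $W$ can be built on a collar of $E\subseteq\partial W$ from handles of index at most $d$. We write $\gdim W$ when $E=\emptyset$, and give the empty manifold geometric dimension $-\infty$.

A \emph{bound} is a family $a=(a_I)$ of elements of $\Z_{\ge0}\cup\{-\infty\}$ indexed by the nonempty subsets of $L$. A tuple $(a_1,\ldots,a_\ell)$ is regarded as the bound $a_I=a_{|I|}$. A filling of a closed manifold \emph{satisfies} $a$ if $\gdim N_I\le a_I$ for all $I$. Following~\cite{Sa}, we call $a$ a smooth or PL \emph{universal upper bound} in dimension $m$ if every closed $m$-manifold of that category has a filling satisfying $a$. We call $a$ a \emph{universal relative upper bound} if every filling $(G_i)$ of the boundary of a compact PL $m$-manifold extends to a filling with $\gdim(N_I,G_I)\le a_I$.

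Let $\A_{m,\ell}$ be the set of nondecreasing $\ell$-tuples of nonnegative integers such that $\sum_i a_{\lambda_i}\ge m-\ell+1$ for every partition $\ell=\sum_i\lambda_i$. By~\cite[Theorem~1]{Sa}, these are exactly the nondecreasing PL universal upper bounds. Our main theorem contains this result.

\begin{theorem}[Main theorem]\label{th:main}
Let $m,\ell\ge1$, and let $a$ be a bound with nonnegative entries. Assume that either
\begin{enumerate}
\item[\textup{(a)}] $a_I\le a_J$ whenever $I\subseteq J$, or
\item[\textup{(b)}] $a$ is a tuple with $a_{r+1}\ge a_r-1$ for $1\le r<\ell$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The bound $a$ satisfies the \emph{cover inequalities}
\begin{equation}\label{eq:cover}
a_{I_1}+\cdots+a_{I_q}\ge m-\ell+1\qquad\text{whenever}\qquad I_1\cup\cdots\cup I_q=L.
\end{equation}
\item[\textup{(ii)}] It is a smooth universal upper bound in dimension $m$.
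\item[\textup{(iii)}] It is a PL universal upper bound in dimension $m$.
\item[\textup{(iv)}] It is a universal relative upper bound in dimension $m$.
\item[\textup{(v)}] It is satisfied by some smooth or PL filling of $\RP^m$.
\end{enumerate}
\end{theorem}

For at most four sectors, we need no hypothesis on the tuple. A tuple \emph{dominates} another of the same length if it is at least as large in every coordinate.

\begin{theorem}\label{th:four}
Let $m\ge1$, let $\ell\le4$, and let $a\in(\Z_{\ge0}\cup\{-\infty\})^\ell$. Each of the conditions \textup{(ii)}, \textup{(iii)}, \textup{(v)} holds if and only if, for some $k\le\ell$, the tuple $(a_1,\ldots,a_k)$ dominates a member of $\A_{m,k}$ or one of
\begin{align*}
&\textup{(I)}\quad(m-1-b,\ b,\ m-2), &&\textup{(III)}\quad(m-2-b,\ b,\ m-3-b,\ m-3),\\
&\textup{(II)}\quad(m-1-b,\ b,\ b,\ m-3), &&\textup{(IV)}\quad(\lfloor m/2\rfloor,\ m-2-b,\ b,\ m-3),
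\end{align*}
where $b$ is an integer with $0\le b\le(m-3)/2$.
\end{theorem}

We do not classify arbitrary tuples with five or more entries. The next theorem shows what such a classification would have to decide. A \emph{Steiner system} $S(k-1,k,2k+1)$ is a family of $k$-element subsets of a $(2k+1)$-element set, called \emph{blocks}, such that every $(k-1)$-element subset lies in exactly one block.

\begin{theorem}\label{th:steiner}
Let $k\ge2$, $m$, and $b$ be integers with $(m+k)/3\le b\le m/2-k-2$. Define a tuple with $\ell=2k+1$ entries by
\[
a_r=\begin{cases} b,& r\le k-1\text{ or }r=k+1,\\ m-r+1,& r=k\text{ or }r\ge k+2.\end{cases}
\]
Each of the conditions \textup{(ii)}, \textup{(iii)}, \textup{(v)} holds if and only if a Steiner system $S(k-1,k,2k+1)$ exists.
\end{theorem}

For every $k$, one may take $m=8k+12$ and $b=3k+4$.

\begin{example}[Smooth Rubinstein--Tillmann bounds]
The tuple $(1,2,\ldots,k)$ is a smooth universal upper bound in dimension $2k-1$. So is $(1,\ldots,r,r,r+1,\ldots,k-1)$, with $r=\lfloor k/2\rfloor$, in dimension $2k-2\ge8$. The second tuple was proposed in~\cite[Question~7.20]{CMRZ}. The PL statements are due to~\cite{RT} and~\cite{Sa}, respectively.
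\end{example}

\begin{example}[Sharpness of hypothesis (b)]
In dimension $m=2b+3$, the tuple (I) is $(b+2,b,2b+1)$. It is universal and drops by two, but it violates the cover inequality $2a_2\ge m-2$. Thus $a_r-1$ cannot be replaced by $a_r-2$ in Theorem~\ref{th:main}.
\end{example}

\begin{example}[The Fano plane]
The Fano plane is an $S(2,3,7)$. Hence $(13,13,34,13,32,31,30)$ is a universal upper bound in dimension $36$. The Witt design $S(4,5,11)$ gives a similar bound with eleven sectors in dimension $52$. The systems $S(k-1,k,2k+1)$ are the perfect $1$-codes in the odd graphs~\cite{HS}. They do not exist for even $k$, and to our knowledge it is open whether one exists for any $k>5$.
\end{example}

\subsection{Outline of the paper and relation to earlier work}
Section~\ref{s:prelim} lists the classical results that we use. In \S\ref{s:fillings} we show that a bound satisfied by a PL filling of a closed smooth manifold is also satisfied by a smooth filling. In dimensions at most $6$, smooth bounds were deduced from PL bounds in~\cite[Example~7.14]{CMRZ} by uniqueness of smoothings. We apply the Cairns--Hirsch theorem to Segal's blow-up of the cover~\cite{Se}, which works in every dimension.

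Section~\ref{s:obstructions} contains the obstructions. The cup product obstruction is due to Courte, Moussard, Ren, and Zhou~\cite[Theorem~7.16]{CMRZ}, and it was applied to $\RP^m$ in~\cite{Sa}. We prove a shifted version of it, in which deep intersections are controlled by the bounds at smaller depths. A second obstruction uses the fact that the mod $2$ homology groups of $\RP^m$ have rank one.

Fillings and handle trading go back to Takens~\cite{Ta} and Singhof~\cite{Si}. Trades that control the intersections were developed in~\cite[\S3]{CMRZ} and~\cite{Sa}. We quote Sadykov's trade in \S\ref{s:trading}, and the induction in \S\ref{s:sufficiency} is his, with sets of labels in place of their cardinalities. That induction discards all information about the deeper intersections. Our additional observation is that a trade preserves a gap in their handle indices. In \S\ref{s:four} this gives the families (I)--(IV). In \S\ref{s:steiner} a Steiner system produces a gap in a chain complex, which we realize geometrically by the methods of Wall~\cite{W1,W2}.

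\section{PL preliminaries}\label{s:prelim}

We use regular neighborhoods, collapses, and general position as in~\cite{RS}. A compact PL manifold has geometric dimension at most $d$ if and only if it collapses onto a polyhedron of dimension at most $d$; see~\cite[Lemma~6]{Sa}. A handle of index $h$ in an $n$-manifold has \emph{coindex} $n-h$. A \emph{smoothing} of a PL manifold is a smooth structure for which some PL triangulation is a smooth triangulation. Concordant smoothings are diffeomorphic~\cite{HM}. We also need the following results.

\begin{enumerate}
\item[(P1)] (Cohen~\cite{Co}; see also~\cite{Ak}.) If a PL surjection between closed PL manifolds has collapsible point inverses, then the two manifolds are PL homeomorphic.

\item[(P2)] (Cairns--Hirsch theorem~\cite[Part~I]{HM}, in the local form of~\cite[Essay~I, \S5]{KS}.) Let $S$ be a PL manifold without boundary, of any dimension, and let $D\subseteq S$ be compact. Suppose that a smoothing of an open neighborhood of $S\times0$ in $S\times\R^s$ is a product along $\R^s$ near each point of $(S\setminus D)\times0$. Then a concordance supported in an arbitrarily small neighborhood of $D\times0$ makes it a product near each point of $S\times0$.

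\item[(P3)] If a smoothly triangulated compact manifold collapses onto a polyhedron of dimension at most $d$, then after rounding corners it has a smooth handle decomposition with indices at most $d$. Indeed, push the polyhedron into the interior. The manifold is then a smooth regular neighborhood of it, and so is the handlebody obtained by thickening its simplices. Smooth regular neighborhoods are unique by Hirsch~\cite{Hi}.

\item[(P4)] (Wall~\cite{W2}.) Let $Q$ be a compact connected PL manifold of dimension $n\ge6$, and let $\partial_-Q$ be a union of boundary components. If $(Q,\partial_-Q)$ is $r$-connected and $r\le n-4$, then $Q$ can be built on $\partial_-Q$ without handles of index at most $r$.

\item[(P5)] (Rank selection~\cite{Bj}.) Let $s\ge0$, $t\ge1$, and $|I|>s+t$. The order complex of $\{J\subseteq I: s<|J|\le s+t\}$ is nonempty and $(t-2)$-connected.
\end{enumerate}

\section{Smooth and PL fillings}\label{s:fillings}

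\subsection{Fillings}
Let $V_I\subseteq\R^L$ be the space of vectors supported in $I$ with coordinate sum zero. A cover of a closed manifold $M$ by compact sets $N_1,\ldots,N_\ell$ is a \emph{filling} if it has the following local form. If $z$ lies in exactly the sectors with labels in $I$, then there is a chart centered at $z$, with values in $\R^{m-|I|+1}\times V_I$, in which
\[
N_i=\{(\xi,t): t_i=\textstyle\max_{j\in I}t_j\},\qquad i\in I.
\]
The charts are smooth or PL according to the category. This is the symmetric model used in~\cite{CMRZ}. For $I=\{1,\ldots,\nu\}$, the PL coordinates $\max_{i>j}t_i-t_j$, with $j<\nu$, turn it into the model of~\cite{Sa}. Corners are rounded before smooth handle decompositions are taken. If $M$ has boundary, we require the local model in the interior, and on a collar we require the product of a filling $(G_i)$ of $\partial M$ with an interval.

Suppose that $M$ is closed. Then $\partial N_I=\bigcup_{i\notin I}N_{I\cup\{i\}}$. If the filling satisfies $a$, the dual handle decompositions show that, up to homotopy,
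\begin{equation}\label{eq:cells}
N_I\text{ is obtained from }\partial N_I\text{ by attaching cells of dimension at least }m-|I|+1-a_I.
\end{equation}
For $U\subseteq L$, put $N^U=\bigcup_{i\in U}N_i$ and $U^c=L\setminus U$. The sets $N^U$ and $N^{U^c}$ are complementary codimension zero submanifolds of $M$.

\subsection{The blow-up}
Let $\Delta\subset\R^L$ be the standard simplex, and let $\Delta_I$ be its face spanned by $I$. For a PL filling of a closed manifold $M$, put
\[
\widehat M=\bigcup_I N_I\times\Delta_I\subseteq M\times\Delta,
\]
and let $\pi\colon\widehat M\to M$ and $\phi\colon\widehat M\to\Delta$ be the projections. The point inverses of $\pi$ are simplices, so $\pi$ is a homotopy equivalence.

\begin{lemma}\label{l:blowup}
The polyhedron $\widehat M$ is PL homeomorphic to $M$.
\end{lemma}
\begin{proof}
Over a model chart, $\widehat M$ is an open subset of $\R^{m-|I|+1}\times\Gamma$, where
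\[
\Gamma=\{(t,y)\in V_I\times\Delta_I: t_i=\textstyle\max_{j\in I} t_j\text{ whenever }y_i>0\}.
\]
The condition on $(t,y)$ says that $y$ is the point of $\Delta_I$ nearest to $y+t$. Hence the linear map $(t,y)\mapsto y+t$ takes $\Gamma$ homeomorphically onto the affine hull of $\Delta_I$. Thus $\widehat M$ is a closed PL $m$-manifold, and (P1) applies to $\pi$.
\end{proof}

\begin{theorem}[Smoothing]\label{th:smoothing}
Let $M$ be a closed smooth manifold, and let $a$ be any bound. If the underlying PL manifold has a filling satisfying $a$, then $M$ has a smooth filling satisfying $a$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{l:blowup} to transport the smoothing of $M$ to $\widehat M$, and put
\[
\widehat N_i=\{(z,y)\in\widehat M: y_i=\textstyle\max_j y_j\}.
\]

\smallskip\noindent\emph{Step 1. Product neighborhoods.}
Let $S_I\subseteq\widehat M$ be the set where the maximum of the $y_j$ is attained exactly on $I$. On $S_I$ the coordinates indexed by $I$ are positive, so adding a small vector of $V_I$ to $y$ does not change its support. Therefore
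\[
\tau_I\bigl((z,y),t\bigr)=(z,y+t)
\]
is a PL homeomorphism from an open neighborhood of $S_I\times0$ in $S_I\times V_I$ onto an open neighborhood of $S_I$ in $\widehat M$. Its inverse is obtained by averaging the coordinates indexed by $I$. In particular, $S_I$ is a PL manifold without boundary, and $\tau_I$ puts the sets $\widehat N_i$ into the model form.

Call a smoothing \emph{adapted} at a point of $S_I$ if, in the coordinates $\tau_I$, it is a product along $V_I$ near that point. The set of points at which a smoothing is adapted is open in $\widehat M$. To see this, note that a small product neighborhood of a point of $S_J$ meets $S_I$ only if $I\subseteq J$. In that neighborhood, $S_I$ is the product of an open subset of $S_J$ with an open subset of the orthogonal complement of $V_I$ in $V_J$, and
\[
\tau_I\bigl(\tau_J(\xi,t'),t\bigr)=\tau_J(\xi,t'+t).
\]
So a product along $V_J$ is also a product along $V_I$.

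\smallskip\noindent\emph{Step 2. Adapting the smoothing.}
Treat the sets $I$ in order of nonincreasing size. Suppose that the smoothing is adapted on the union $Z$ of the strata preceding $S_I$. Both $Z$ and $Z\cup S_I$ are compact. By Step 1, the points of $S_I$ at which the smoothing is not adapted form a compact set. By (P2), a concordance supported away from $Z$ makes the smoothing adapted on $Z\cup S_I$. At the end, $(\widehat N_i)$ is a smooth filling of a manifold diffeomorphic to $M$.

\smallskip\noindent\emph{Step 3. Handle indices.}
We have
\[
\widehat N_I=\bigcup_{J\supseteq I}N_J\times Q_J,\qquad Q_J=\{y\in\Delta_J: y_i=\textstyle\max_jy_j\text{ for all }i\in I\}.
\]
The convex cell $Q_J$ is combinatorially a cube, with coordinates $y_j/\max y$ for $j\in J\setminus I$. If $J\ne I$, it collapses onto the union of the facets $Q_{J\setminus\{j\}}$. Carrying out these collapses in order of decreasing $|J|$ gives $\widehat N_I\searrow N_I\times Q_I\cong N_I$. Hence $\widehat N_I$ collapses onto a polyhedron of dimension at most $a_I$, and (P3) completes the proof.
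\end{proof}

\section{Cohomological obstructions}\label{s:obstructions}

Throughout this section, $M=\RP^m$ carries a filling satisfying $a$. A smooth filling may be triangulated, so we work in the PL category. Coefficients are in $\Z/2$, and $x$ is the generator of $H^1(M)$.

\subsection{The index of a union of sectors}
We use the classical cohomological index. Let $\iota(U)$ be the least $n\ge0$ such that $x^n$ vanishes on $N^U$. The map $H_q(N^U)\to H_q(M)$ is nonzero exactly when $0\le q<\iota(U)$. The Mayer--Vietoris spectral sequence and Lefschetz duality give
\begin{equation}\label{eq:mv}
H^n(N^U)=0\ \text{ for }n\ge\max_{\emptyset\ne I\subseteq U}(a_I+|I|),\qquad H_q(M,N^U)\cong H^{m-q}(N^{U^c}).
\end{equation}
Moreover,
\begin{equation}\label{eq:index}
\iota(U\cup U')\le\iota(U)+\iota(U'),\qquad \iota(U)+\iota(U^c)=m+1.
\end{equation}
The inequality follows from the relative cup product. For the equality, let $0\le q\le m$. Then $q<\iota(U)$ if and only if $H_q(M)\to H_q(M,N^U)$ is zero. By duality this means that $x^{m-q}$ vanishes on $N^{U^c}$.

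\subsection{A shifted cup product obstruction}
For the rest of the section, $a$ is a tuple. Put
\[
c(s,t)=\max_{1\le u\le t}(a_{s+u}+u).
\]

\begin{proposition}\label{p:shift}
Suppose that $a_1,\ldots,a_k\ge0$ and that all intersections of depth greater than $k$ are empty. Let $t_1+\cdots+t_q=k$ with $t_i\ge1$, and let $0\le s_i\le t_1+\cdots+t_{i-1}$. Then
\[
c(s_1,t_1)+\cdots+c(s_q,t_q)\ge m+1.
\]
\end{proposition}
\begin{proof}
Let $\Delta(s,t)$ be the subcomplex of the barycentric subdivision of $\Delta$ spanned by the barycenters of the faces $\Delta_I$ with $s<|I|\le s+t$. For such an $I$, the set $\Delta(s,t)\cap\Delta_I$ is a cone of dimension $|I|-s-1$ with base $\Delta(s,t)\cap\partial\Delta_I$. The space $X(s,t)=\phi^{-1}(\Delta(s,t))$ is built, in order of increasing $|I|$, by attaching the product of $N_I$ with this cone along the product of $N_I$ with its base. Hence $H^n(X(s,t))=0$ for $n\ge c(s,t)$.

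Call a map between subsets of $\Delta$ \emph{facial} if it takes points of $\Delta_I$ into $\Delta_I$ for every $I$. For $s\le r$, we construct a facial map $\Delta(r,t)\to\Delta(s,t)$ by induction over the skeleta. Consider a simplex of $\Delta(r,t)$, and let $\Delta_I$ be the smallest face containing it. The simplex has dimension at most $t-1$, and $|I|>s$. The set $\Delta(s,t)\cap\Delta_I$ is a cone if $|I|\le s+t$, and it is $(t-2)$-connected by (P5) otherwise. So the map extends over the simplex with values in this set.

Put $r_i=t_1+\cdots+t_{i-1}$, and let $O_i$ be the open star of $\Delta(r_i,t_i)$ in the barycentric subdivision. The sets $O_i$ cover the $(k-1)$-skeleton of $\Delta$, so the sets $\phi^{-1}(O_i)$ cover $\widehat M$. The standard retraction of $O_i$ onto $\Delta(r_i,t_i)$ is facial. By composition we get a facial map $\rho_i\colon O_i\to\Delta(s_i,t_i)$. Then $(z,y)\mapsto(z,\rho_i(y))$ maps $\phi^{-1}(O_i)$ to $X(s_i,t_i)$ and commutes with $\pi$. Therefore $\pi^*x^{c(s_i,t_i)}$ vanishes on $\phi^{-1}(O_i)$. The product of these classes is zero, whereas $\pi^*x^m\ne0$.
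\end{proof}

\subsection{Rank one obstructions}

\begin{lemma}\label{l:split}
Let $|U|=r+1\ge2$. Suppose that $q>a_s+s$ for $1\le s<r$, and that $q\ge a_{r+1}+r$. Then the map
\[
\bigoplus_{T\subset U,\ |T|=r}H_q(N^T)\longrightarrow H_q(N^U)
\]
is injective. It is bijective if $q>a_{r+1}+r$.
\end{lemma}
\begin{proof}
In the Mayer--Vietoris spectral sequence of $N^U$, column $p$ is the homology of the intersections of depth $p+1$. It vanishes in total degrees greater than $a_{p+1}+p$. Thus the columns $p\le r-2$ vanish in total degrees $q-1$ and $q$, and column $r$ vanishes in total degree $q+1$. It follows that the term $\bigoplus_TH_{q-r+1}(N_T)$ of column $r-1$ survives and embeds in $H_q(N^U)$. It is all of $H_q(N^U)$ if column $r$ also vanishes in total degree $q$. The same argument for $N^T$ gives $H_q(N^T)\cong H_{q-r+1}(N_T)$, and the lemma follows by naturality.
\end{proof}

\begin{proposition}\label{p:rankone}
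Let $\ell=4$, and let $a$ have nonnegative entries.
\begin{enumerate}
\item If $a_1>a_2$, then $a_1+a_2\ge m-2$.
\item If $2a_1\le m-2$, then $2a_3\ge m-3$ and $a_1+a_3\ge m-3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $a_1+a_2\le m-3$, and put $q=a_2+1$. For every pair $U=\{i,j\}$, we have $H_{q+1}(M,N^U)=0$ by \eqref{eq:mv}. Together with Lemma~\ref{l:split}, this shows that $H_*(N_i)\oplus H_*(N_j)\to H_*(M)$ is injective in degree $q$ and surjective in degree $q+1$. The target has rank one in both degrees. Hence at most one of $\iota(\{i\})$ and $\iota(\{j\})$ exceeds $q$, and at least one exceeds $q+1$. So exactly one member of every pair has index greater than $q$. This is already impossible for three labels.

(2) Suppose first that $2a_3\le m-4$, and put $d=\lfloor m/2\rfloor$. Then $a_1\le d-1$ and $a_3\le d-2$. We have $\partial N_{12}=N_{123}\cup N_{124}$, and
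\[
H_{d-1}(N_{123})=0,\qquad H_{d-1}(N_{124},\partial N_{124})\cong H^{m-1-d}(N_{124})=0.
\]
Thus $H_{d-1}(\partial N_{12})=0$. By the Mayer--Vietoris sequence, $H_{d-1}(N_{12})$ injects into $H_{d-1}(\partial N_1)$. This group injects into $H_{d-1}(N_1)$, since $H_d(N_1,\partial N_1)\cong H^{m-d}(N_1)=0$. As $H_d(N_1)=H_d(N_2)=0$, we obtain $H_d(N_1\cup N_2)=0$. Likewise $H_d(N_3\cup N_4)=0$. Then \eqref{eq:index} gives $m+1\le2d$, a contradiction. Hence $2a_3\ge m-3$.

Now suppose that $a_1+a_3\le m-4$. Then $2a_1\le m-5$. The number $q=m-a_1-2$ satisfies $q>a_1+1$ and $q\ge a_3+2$. For every triple $U$ we have $H_{q+1}(M,N^U)=0$. By Lemma~\ref{l:split}, the map $\bigoplus_TH_*(N^T)\to H_*(M)$, with $T$ ranging over the pairs in $U$, is injective in degree $q$ and surjective in degree $q+1$. So each of the four triples contains exactly one pair $T$ with $\iota(T)\ge q+2$. Each pair lies in two triples. Hence there are exactly two such pairs, and they are disjoint. By \eqref{eq:index}, $m+1\ge2(m-a_1)$, which contradicts $2a_1\le m-2$.
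\end{proof}

\section{Trading}\label{s:trading}

All constructions from now on are PL. We use Sadykov's trade in the following form.

\begin{theorem}[{\cite[Propositions~19, 21, 22]{Sa}}]\label{th:trade}
Let $(N_i)$ be a filling of a compact PL manifold $M$, and let $\emptyset\ne J\subsetneq L$. Let $H=D^p\times D^h$ be the last handle of a handle decomposition of $(N_J,G_J)$, of index $h\ge1$. After an isotopy of the decomposition, the sets $E_i=(\partial D^p\times0)\cap N_i$, with $i\in J^c$, form a filling of $\partial D^p$. For every extension $(B_i)$ of this filling to $D^p$, there is a filling $(N_i')$ of $M$, unchanged near $\partial M$, whose intersections are as follows up to PL homeomorphism. Write $T=I\setminus J$.
\begin{enumerate}
\item $N'_J$ is $N_J$ with the handle $H$ removed, and $N'_I\cong N_I$ for $I\subsetneq J$.
\item If $T\ne\emptyset$ and $J\not\subseteq I$, then $N'_I$ is obtained from $N_I$ by attaching handles with the indices of any given handle decomposition of $(B_T,E_T)$.
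\item If $T\ne\emptyset$ and $J\subseteq I$, then $N'_I$ is obtained from $N_I$ by removing a regular neighborhood $E_T\times D^h$ of the proper submanifold $E_T$ and attaching $B_T\times\partial D^h$ along $E_T\times\partial D^h$.
\end{enumerate}
\end{theorem}

Some extension $(B_i)$ always exists~\cite[Lemma~26]{Sa}. Given a bound $a$ with nonnegative entries, call a handle of $(N_J,G_J)$ \emph{excessive} if its index is greater than $a_J$. The next lemma isolates the inductive step of~\cite[\S8]{Sa}.

\begin{lemma}\label{l:clear}
Let $1\le j<\ell$, and suppose that $\gdim(N_I,G_I)\le a_I$ for $|I|<j$. Fix handle decompositions of the pairs $(N_J,G_J)$ with $|J|=j$. Suppose that, whenever $N_J$ has an excessive handle of coindex $p$, every filling of $\partial D^p$ labeled by $J^c$ has an extension with
\[
\gdim(B_T,E_T)\le a_I\qquad\text{for all }I\supseteq T\text{ with }|I|\le j.
\]
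Then finitely many trades using such extensions give $\gdim(N_I,G_I)\le a_I$ for all $|I|\le j$.
\end{lemma}
\begin{proof}
If $N_J$ has an excessive handle, order its handles by index and trade the last one. No other set of size at most $j$ contains $J$. By Theorem~\ref{th:trade}(1) and (2), no excessive handle is created at depth at most $j$. So the total number of excessive handles at these depths decreases.
\end{proof}

Let $u,v\ge0$. We say that a compact manifold has \emph{type} $(u,v)$ if it has a handle decomposition in which every handle has index at most $u$ or coindex at most $v$. The empty manifold has every type.

\begin{proposition}\label{p:gap}
In case \textup{(3)} of Theorem~\ref{th:trade}, suppose that $M$ is closed, that $N_I$ has type $(u,v)$, that $p\le v$, and that $\gdim(B_T,E_T)\le u$. Then $N_I'$ has type $(u,v)$.
\end{proposition}
\begin{proof}
Write $N=N_I$, $E=E_T$, and $n=m-|I|+1$. We have $\dim B_T\le v$ and $\dim E\le v-1$. If $u+v\ge n-1$, then every $n$-manifold has type $(u,v)$, so assume that $u+v<n-1$. We first show that the closure $W$ of $N\setminus(E\times D^h)$ has type $(u,v)$. This is clear if $E$ is empty.

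Order the handles of $N$ by index, and let $N_0$ be the union of those of index at most $u$, shrunk into the interior of $N$. It is a regular neighborhood of a polyhedron of dimension at most $u$. By general position, we may assume that it misses $E$. The manifold $P=\overline{N\setminus N_0}$ is built on $\partial N$ from handles of index at most $v$. Hence $P\searrow\partial N\cup Z$ with $\dim Z\le v$.

Triangulate so that $E$ is a subcomplex and this collapse is simplicial, and arrange the elementary collapses in order of decreasing dimension. Perform only those whose free face has dimension at least $v$. This gives $P\searrow Y$, where $Y$ contains $\partial N\cup E$ and all simplices of $Y$ outside $\partial N$ have dimension at most $v$. Together with a collar of $\partial N_0$ in $N_0$, the manifold $P$ is a regular neighborhood of $Y$ in $N$. So the closed complement of a second derived neighborhood of $Y$ is PL homeomorphic to $N_0$.

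That neighborhood is obtained from the second derived neighborhood of $\partial N\cup E$ by attaching one handle of index $\dim\sigma\le v$ for each remaining simplex $\sigma$ of $Y$. The closed complement of the smaller neighborhood is a copy of $W$. Dually, $W$ is obtained from $N_0$ by attaching handles of coindex at most $v$. Thus $W$ has type $(u,v)$.

Finally, each $q$-handle of $(B_T,E_T)$, with $q\le u$, contributes two handles to $N'_I=W\cup(B_T\times\partial D^h)$. The first has index $q$. The second has index $q+h-1$, and hence coindex $\dim B_T-q\le v$.
\end{proof}

\section{Sufficiency of the cover inequalities}\label{s:sufficiency}

\begin{proposition}\label{p:cover}
Let $m\ge0$. Every bound with nonnegative entries that satisfies \eqref{eq:cover} is a universal relative upper bound in dimension $m$.
\end{proposition}
\begin{proof}
Replacing $a_I$ by $\min_{J\supseteq I}a_J$ preserves \eqref{eq:cover}. So we may assume that $a$ is monotone under inclusion. We induct on $\ell$, for all $m$ at once. The intersection $N_L$ needs no attention, since $\dim N_L\le m-\ell+1\le a_L$. This settles the case $\ell=1$.

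Start with any extension of the boundary filling, and apply Lemma~\ref{l:clear} for $j=1,\ldots,\ell-1$ in turn. To check its hypothesis, note that an excessive handle of $N_J$ has coindex $p\le m-j-a_J$. If subsets $T_1,\ldots,T_q$ of $J^c$ cover $J^c$, then together with $J$ they cover $L$, so
\[
a_{T_1}+\cdots+a_{T_q}\ge m-\ell+1-a_J\ge p-|J^c|+1.
\]
By induction, every filling of $\partial D^p$ labeled by $J^c$ has an extension with $\gdim(B_T,E_T)\le a_T$. Since $a_T\le a_I$ for $I\supseteq T$, the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{p:cover} and Theorem~\ref{th:smoothing} give the implications $\textup{(i)}\Rightarrow\textup{(iv)}\Rightarrow\textup{(iii)}\Rightarrow\textup{(ii)}\Rightarrow\textup{(v)}$. Assume (v), and let $I_1\cup\cdots\cup I_q=L$.

In case (a), choose disjoint sets $U_i\subseteq I_i$ that cover $L$, and discard the empty ones. By \eqref{eq:mv} and \eqref{eq:index},
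\[
m+1\le\sum_i\iota(U_i)\le\sum_i\bigl(a_{U_i}+|U_i|\bigr)\le\ell+\sum_ia_{I_i}.
\]

In case (b), put $n_i=|I_i|$, ordered so that $n_1\ge\cdots\ge n_q$. The entries of $a$ are nonnegative, so we may discard terms until $n_1+\cdots+n_{q-1}<\ell\le n_1+\cdots+n_q$. Put $t_i=n_i$ for $i<q$, let $t_q=\ell-(n_1+\cdots+n_{q-1})$, and put $s_i=n_i-t_i$. All $s_i$ vanish, except possibly $s_q$ when $q\ge2$, and then $s_q\le n_1=t_1$. By (b), $c(s_i,t_i)=a_{n_i}+t_i$. Proposition~\ref{p:shift} with $k=\ell$ gives $\ell+\sum_ia_{n_i}\ge m+1$.
\end{proof}

\section{Fillings with at most four sectors}\label{s:four}

The following construction works for any number of sectors.

\begin{proposition}\label{p:extend}
Let $a$ be a tuple of nonnegative integers with $a_\ell\ge m-\ell+1$, and put $\beta_r=\min_{r\le s<\ell}a_s$. Let $1\le k<\ell$, and suppose that $v=m-k-a_k\ge0$. Assume that
\begin{enumerate}
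\item $(a_1,\ldots,a_{k-1},m-k+1)$ is a PL universal upper bound in dimension $m$;
\item for $k\le j<\ell$, either $v_j=\min\{v,\,m-j-a_j\}$ is negative or $(\beta_1,\ldots,\beta_{\ell-j})\in\A_{v_j,\ell-j}$.
\end{enumerate}
Then $a$ is a PL universal upper bound in dimension $m$.
\end{proposition}
\begin{proof}
Take a filling given by (1), and add $\ell-k$ empty sectors. The bounds hold at depths less than $k$. An intersection of depth $k$ is empty or has dimension $a_k+v+1$, so it has type $(a_k,v)$. The deeper intersections are empty. Thus
\begin{equation}\label{eq:invariant}
N_I\text{ has type }(a_{|I|},v)\qquad\text{for all }I\ne L.
\end{equation}

We apply Lemma~\ref{l:clear} for $j=k,\ldots,\ell-1$, maintaining \eqref{eq:invariant}. At depth $j$, choose handle decompositions of type $(a_j,v)$. An excessive handle then has coindex $p\le v_j$. By (2) and Proposition~\ref{p:cover}, its cocore can be filled with $\gdim(B_T,E_T)\le\beta_{|T|}$. We have $\beta_{|T|}\le a_{|I|}$ whenever $T\subseteq I\ne L$. Hence the lemma applies, and each trade preserves \eqref{eq:invariant} by Theorem~\ref{th:trade} and Proposition~\ref{p:gap}. The bound at depth $\ell$ is automatic.
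\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
\emph{Sufficiency.} Empty sectors may be added to a filling. By Theorems~\ref{th:main} and~\ref{th:smoothing}, it is therefore enough to realize (I)--(IV) in the PL category. We use Proposition~\ref{p:extend}.

For (I) and (II), take $k=1$. For (IV), take $k=2$ and note that $(\lfloor m/2\rfloor,m-1)\in\A_{m,2}$. In these cases $v=b$ and every $\beta_r$ equals $b$, so condition (2) holds. For (III), take $k=1$. Then $v_1=v_2=b+1$, $v_3=b$, and $\beta=(b,b,m-3-b)$. Condition (2) holds because $\beta\in\A_{b+1,3}$, $(b,b)\in\A_{b+1,2}$, and $(b)\in\A_{b,1}$.

\smallskip\noindent\emph{Necessity.} Suppose that a filling of $\RP^m$ satisfies $a$. Let $k$ be the greatest depth of a nonempty intersection. That intersection is closed, so $a_k\ge m-k+1\ge0$. Also $a_1,\ldots,a_{k-1}\ge0$. If $k=1$, we are done. Otherwise put $b=\min_{r<k}a_r$. Apply Proposition~\ref{p:shift} first with all $t_i=1$ and $s_i=0$, and then with $(t_1,t_2)=(k-1,1)$ and $a_{s_2+1}=b$. This gives
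\begin{equation}\label{eq:two}
ka_1\ge m-k+1,\qquad b+\max_{r<k}(a_r+r)\ge m.
\end{equation}

By \emph{truncating} a $k$-tuple we mean lowering all entries greater than $m-k+1$ to that value. Truncation preserves the partition inequalities. If $a_1\le\cdots\le a_{k-1}$, then Proposition~\ref{p:shift} with all $s_i=0$ gives these inequalities for partitions with at least two parts. So the truncation of $(a_1,\ldots,a_k)$ lies in $\A_{m,k}$. If $2b\ge m-k+1$, then the truncation of $(b,\ldots,b,a_k)$ lies in $\A_{m,k}$. We may thus assume that $2b\le m-k$ and that $(a_1,\ldots,a_{k-1})$ is not nondecreasing. Three cases remain.

Suppose that $k=3$. Then $a_1>a_2=b$, and \eqref{eq:two} gives $a_1\ge m-1-b$. This is family (I).

Suppose that $k=4$ and $a_1>a_2$. If $a_1\ge m-1-b$, then $a$ dominates (II). Otherwise \eqref{eq:two} gives $a_3\ge m-3-b>b$, and hence $b=a_2$. By Proposition~\ref{p:rankone}(1), $a$ dominates (III).

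Suppose that $k=4$, $a_1\le a_2$, and $a_3<a_2$. Then \eqref{eq:two} gives $a_2\ge m-2-b$. If $a_1\ge\lfloor m/2\rfloor$, then $a$ dominates (IV). Otherwise Proposition~\ref{p:rankone}(2) gives $2a_3\ge m-3$ and $a_1+a_3\ge m-3$. In particular $b=a_1<a_3$. Since also $4a_1\ge m-3$, the truncation of $(a_1,a_3,a_3,a_4)$ lies in $\A_{m,4}$, and $a$ dominates it.
\end{proof}

\section{Steiner systems}\label{s:steiner}

In this section $k$, $m$, $b$, and $a$ are as in Theorem~\ref{th:steiner}. Note that $m\ge8k+12$ and $b\ge3k+4$. In view of Theorem~\ref{th:smoothing}, the theorem follows from Propositions~\ref{p:design} and~\ref{p:realize} below.

\subsection{From a filling to a Steiner system}

\begin{proposition}\label{p:design}
If a filling of $M=\RP^m$ satisfies $a$, then a Steiner system $S(k-1,k,2k+1)$ exists.
\end{proposition}
\begin{proof}
Let $|U|=k+1$. By Lemma~\ref{l:split},
\begin{equation}\label{eq:sum}
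H_n(N^U)=\bigoplus_{T\subset U,\ |T|=k}H_n(N^T)\qquad\text{for }n\ge b+k+1.
\end{equation}
In particular, this holds for $n\ge\lfloor m/2\rfloor-1$. For $q\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$, let $\B_q$ be the family of $k$-sets $T$ with $\iota(T)>q$. By \eqref{eq:sum}, $\iota(U)>q$ if and only if $U$ contains a member of $\B_q$.

We claim that $U$ contains at most one member. For a $k$-set $T\subset U$, duality identifies the map $H_{q+1}(M,N^T)\to H_{q+1}(M,N^U)$ with the restriction
\[
H^{m-q-1}(N^{T^c})\longrightarrow H^{m-q-1}(N^{U^c}).
\]
This is surjective, by \eqref{eq:sum} applied to the $(k+1)$-set $T^c$. Hence the kernel of $H_q(N^U)\to H_q(M)$ lies in the summand $H_q(N^T)$. Suppose that $T$ and $T'$ are distinct members of $\B_q$ in $U$. Choose $z\in H_q(N^T)$ and $z'\in H_q(N^{T'})$ that map to the generator of $H_q(M)$. Then $z+z'$ lies in the kernel but not in $H_q(N^T)$. This contradiction proves the claim.

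By \eqref{eq:index}, $\iota(U)>q$ if and only if $U^c\notin\B_{m-q}$. Counting the sets $U$ gives
\[
(k+1)|\B_q|+|\B_{m-q}|=\binom{2k+1}{k}.
\]
The same equation holds with $q$ and $m-q$ exchanged. Therefore
\[
|\B_q|=\frac1{k+2}\binom{2k+1}{k}=\frac1k\binom{2k+1}{k-1}.
\]
By the claim, no $(k-1)$-set lies in two members of $\B_q$. By the count, each lies in exactly one.
\end{proof}

\subsection{From a Steiner system to a filling}
Fix a Steiner system $S(k-1,k,2k+1)$ on $L$. Call a subset of $L$ \emph{small} if it contains no block. The first lemma is the classical perfect code property; compare~\cite{HS}.

\begin{lemma}\label{l:code}
The complement of a block is small, and $L$ is not the union of two small sets.
\end{lemma}
\begin{proof}
The blocks through a $(k-2)$-set divide the other $k+3$ points into pairs, so $k$ is odd. For a $k$-set $T$, let $n(T)$ be the number of blocks disjoint from $T$. Put $e(T)=1$ if $T$ is a block, and $e(T)=0$ otherwise. The number of blocks through a set of size less than $k$ depends only on that size. Since $k$ is odd, inclusion--exclusion shows that $n(T)+e(T)$ does not depend on $T$. Its sum over all $T$ is $k+2$ times the number of blocks, which equals $\binom{2k+1}{k}$. Hence $n(T)+e(T)=1$, and the first assertion follows.

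If $L$ is the union of two small sets, we may take them disjoint. One of them then has at most $k$ elements, and so lies in a $k$-set $T$ that is not a block. The other contains $T^c$, which contains a block. This is a contradiction.
\end{proof}

The second lemma is a variant of the argument in~\cite{W1}.

\begin{lemma}\label{l:algebraic}
Let $N$ be a compact connected PL $n$-manifold, and put $\Lambda=\Z[\pi_1N]$. Let $2\le u<v$ and $u+v+3\le n$. Suppose that $C_*(N;\Lambda)$ is chain homotopy equivalent to a finite free complex $D$ with $D_q=0$ for $u<q<n-v$. Then $N$ has type $(u+1,v)$.
\end{lemma}
\begin{proof}
Write $D=D'\oplus D''$, with $D'$ in degrees at most $u$ and $D''$ in degrees at least $n-v$. Let $X$ be the $u$-skeleton of $N$. The chain map $C_*(X;\Lambda)\to D$ takes values in $D'$. So $C_*(N,X;\Lambda)$ is equivalent to the direct sum of $D''$ and the mapping cone of $C_*(X;\Lambda)\to D'$. This cone is a finite free complex that vanishes above degree $u+1$ and has no homology below that degree. Therefore its top homology
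\[
H_{u+1}(N,X;\Lambda)\cong\pi_{u+1}(N,X)
\]
is finitely generated and stably free.

Make this module free by wedging finitely many trivially mapped $u$-spheres onto $X$, and attach $(u+1)$-cells along a basis. We obtain a finite complex $Y$ of dimension at most $u+1$ and a map $Y\to N$ that is an isomorphism on $\pi_1$. The groups $H_q(N,Y;\Lambda)$ vanish for $q\le u+1$, and they equal $H_q(N;\Lambda)$ for $q\ge u+2$. Hence the map is $(n-v-1)$-connected.

Since $2(u+1)<n$, we may take $Y$ to be a polyhedron embedded in the interior of $N$. Let $N_0$ be a regular neighborhood of $Y$, and put $Q=\overline{N\setminus N_0}$. Then $\gdim N_0\le u+1$. As $Y$ has codimension at least $3$, the spaces $\partial N_0$, $Q$, and $N$ are connected and have the same fundamental group. By excision, $(Q,\partial N_0)$ is $(n-v-1)$-connected. Since $v\ge3$, (P4) shows that $Q$ is built on $\partial N_0$ from handles of coindex at most $v$.
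\end{proof}

\begin{proposition}\label{p:realize}
If a Steiner system $S(k-1,k,2k+1)$ exists, then $a$ is a PL universal upper bound in dimension $m$.
\end{proposition}
\begin{proof}
Let $M$ be a closed PL $m$-manifold, which we may assume connected. Put $u=b-k$. Then $2\le u\le m-\ell-1$ and $3u\ge m-\ell+1$.

\smallskip\noindent\emph{Step 1. An auxiliary filling.}
Define
\[
a'_I=\begin{cases}u,&I\text{ small},\\ m-\ell-1,& I\ne L\text{ and }I\text{ not small},\\ m-\ell+1,&I=L.\end{cases}
\]
By Lemma~\ref{l:code}, a cover of $L$ by small sets has at least three members. Any other cover includes $L$, or includes a set that is not small and at least one further set. Hence $a'$ satisfies \eqref{eq:cover}, and Proposition~\ref{p:cover} gives a filling of $M$ satisfying $a'$.

For $I\ne L$, the cells in \eqref{eq:cells} have dimension at least $3$. Thus $M$ and all the $N_I$ are obtained from $N_L$ by attaching cells of dimension at least $3$. So every $N_I$ is nonempty and connected, and $\pi_1N_I\to\pi_1M$ is an isomorphism. We take chains with coefficients in $\Z[\pi_1M]$.

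\smallskip\noindent\emph{Step 2. Every intersection of depth $k+1$ has type $(b,b)$.}
Let $|I|=k+1$, and put $n=\dim N_I=m-k$. The assertion is clear if $I$ is small. Otherwise $I=T\cup\{i\}$ for a block $T$. Two blocks cannot share $k-1$ points, so $T$ is the only block in $I$.

The sets $N_{\{i,j\}}$ with $j\in T$ cover $N_i\cap N^T$. The Mayer--Vietoris resolution identifies $C_*(N_i,N_i\cap N^T)$, up to chain homotopy equivalence, with the total complex formed by the complexes $C_*(N_{S\cup\{i\}})$, for $S\subseteq T$, with degrees raised by $|S|$. The terms with $S\ne T$ form a subcomplex $F$. Consequently, $C_*(N_I)$ is equivalent to the mapping cone of
\begin{equation}\label{eq:cone}
F\longrightarrow C_*(N_i,N_i\cap N^T),
\end{equation}
with degrees lowered by $k$.

For $S\subsetneq T$, the set $S\cup\{i\}$ is small. So $F$ is equivalent to a finite free complex in degrees at most $u+k-1$. On the other hand, $N_i$ is obtained from $N_i\cap N^T$ by successively attaching, along their boundaries, the manifolds $N_J$ with $i\in J\subseteq T^c$. These sets $J$ are small by Lemma~\ref{l:code}, and $|J|\le k+1$. By \eqref{eq:cells}, the target of \eqref{eq:cone} is equivalent to a finite free complex in degrees at least $m-k-u$.

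It follows that $C_*(N_I)$ is equivalent to a finite free complex whose generators have degree at most $u$ or at least $m-2k-u=n-b$. We have $u+b+3\le n$, because $2b+3\le m$. By Lemma~\ref{l:algebraic}, $N_I$ has type $(u+1,b)$, and hence type $(b,b)$.

\smallskip\noindent\emph{Step 3. Removing the handles of low coindex.}
Every set with fewer than $k$ elements is small, and the bound $a_k=m-k+1$ is automatic. So the filling satisfies $a$ at depths at most $k$. Apply Lemma~\ref{l:clear} with $j=k+1$, using the handle decompositions from Step 2. An excessive handle has coindex $p\le b$. Any extension over its cocore therefore has $\gdim(B_S,E_S)\le p\le b$ for all $S$, while every entry of $a$ is at least $b$. We obtain a filling that satisfies $a$ at depths at most $k+1$. At greater depths, $a_r=m-r+1$ imposes no condition.
\end{proof}

\end{document}
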